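\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{PT}{Payne's Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\G{\mathbb{G}}
\def\A{\mathcal{A}}
\def\PP{\mathcal{P}}
\def\adele{\A_{\mathbb{A}}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}

\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Concavity of nonexpansive sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two geometric properties of adelic amoebas, concavity and intersection with open halfspaces of complementary dimension, have analogues for the nonexpansive set of every expansive $\Z^n$-action. The growth rate of the complexity takes the place of the dimension of a variety. As a consequence, two actions whose entropy dimensions add up to more than $n$ have a common nonexpansive direction. We also deduce a B\'ezout theorem for adelic amoebas of varieties over possibly different number fields.
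\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be an expansive action of $\Z^n$ by homeomorphisms of a compact metric space $\Omega$, such as a subshift. A nonzero vector $u\in\R^n$ is \emph{nonexpansive} if there are two distinct points whose orbits stay close throughout the region $\<u,\cdot\>\le 0$. These vectors, together with zero, form a closed cone $C(\alpha)$ that determines the expansive subdynamics of $\alpha$. See \cite{BL} and \cite[Section~2]{ELMW} for background, and Section~\ref{prelim} for precise definitions.

When $\alpha$ is the algebraic action attached to a subvariety $X$ of a torus over a number field, $C(\alpha)$ is, up to sign, the cone over the adelic amoeba $\adele(X)=\bigcup_p\A_p(X)$ \cite[Section~4]{EKL}. Its shape is then strongly constrained by the dimension of $X$. Each amoeba $\A_p(X)$ has concavity properties, studied in \cite{BG} and \cite[Section~1]{Mik}. Their union meets open halfspaces of complementary dimension, outside of degenerate cases. Here an \emph{open halfspace} is a set $H=\partial H+\R_{>0}\cdot v$, where $\partial H$ is a linear subspace of any dimension and $v\notin\partial H$.

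\begin{PT} \cite[Theorem~1.1]{Pay}
Let $X\subset\G_m^n$ be a subvariety of dimension $r$ over a number field, and let $\Lambda\subset\Z^n$ be a saturated group of characters of rank $r+1$. Suppose that $\adele(X)$ misses an open halfspace with boundary $\Lambda^\perp$. Then the closure of the image of $X$ in $\operatorname{Hom}(\Lambda,\G_m)$ is either of codimension at least two or a torsion translate of a subtorus.
\end{PT}

\noindent This is the corrected form of a conjecture of Einsiedler, Kapranov, and Lind \cite[Conjecture~2.3.5]{EKL}. Its first case was found by a dynamical argument \cite[Proposition~5.5]{ELMW}, and it is natural to ask how much of this geometry is forced by the dynamics alone.

Far less is known for general actions. Boyle and Lind showed that a subspace $V$ is expansive exactly when $V^\perp\cap C(\alpha)=\{0\}$, and an expansive subspace bounds the complexity of the action \cite{BL}. If $\Omega$ is infinite, then zero lies in the convex hull of the nonexpansive unit vectors \cite{DMP}. In the other direction, every nonempty closed set of lines is the set of nonexpansive lines of some $\Z^2$-action \cite{BL,Hoc}. We show that both concavity and the halfspace theorem have analogues for all expansive actions, once complexity is taken into account.

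Let $S(L)$ be the logarithm of the number of orbits that can be distinguished on a ball of radius $L$. For a subshift, one may take the logarithm of the number of patterns on this ball. The \emph{entropy dimension} of $\alpha$, as in \cite{Mey}, is
\[
\dim\alpha=\limsup_{L\to\infty}\frac{\log^+S(L)}{\log L}.
\]
It is a real number between $0$ and $n$, and it is at least $k$ if some subgroup of rank $k$ acts with positive entropy.

\begin{definition}
Let $1\le k\le n$. A nonempty closed set $C\subset\R^n$ is \emph{$k$-concave} if, whenever the restriction to $C$ of a twice continuously differentiable function $q$ has a local maximum, the Hessian of $q$ at that point has at least $k$ nonpositive eigenvalues.
\end{definition}

\noindent This is a real form of S\l odkowski's local maximum property \cite{Slo}; see also \cite{Paw}. Linear subspaces and tropical varieties of dimension $k$ are examples. The only $n$-concave set is $\R^n$, and the complement of an $(n-1)$-concave set has convex components.

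\begin{theorem}\label{main}
Let $\alpha$ be an expansive $\Z^n$-action, and let $k$ be a positive integer. If $\dim\alpha>k-1$, then $C(\alpha)$ contains a $k$-concave cone.
\end{theorem}

\noindent No algebraic structure or finite type condition is assumed. The hypothesis cannot be weakened to $\dim\alpha\ge k-1$, as one sees by letting $\Z^n$ act on a full shift through a quotient $\Z^{k-1}$. Since concave cones intersect as linear subspaces do, the theorem has the following consequences.

\begin{corollary}\label{bezout}
Let $\alpha,\alpha_1,\dots,\alpha_N$ be expansive $\Z^n$-actions, with $n\ge2$.
\begin{enumerate}
\item If $\sum_i(n-\lceil\dim\alpha_i\rceil)<n$, then some vector is nonexpansive for all $\alpha_i$.
\item If $\dim\alpha>\lfloor n/2\rfloor$, then there is a vector $u$ such that both $u$ and $-u$ are nonexpansive.
\item If the set of nonexpansive unit vectors is totally disconnected, then $\dim\alpha\le1$.
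\item If $\dim\alpha>n-2$, then each connected component of $\R^n\smallsetminus C(\alpha)$ lies strictly on one side of a hyperplane through zero.
\end{enumerate}
\end{corollary}

\noindent For instance, (2) applies to the space-time diagrams of any surjective cellular automaton on a nontrivial full shift of dimension at least two. It gives a hyperplane in space-time such that neither side determines the other.

Our second result is the halfspace theorem for general actions.

\begin{theorem}\label{halfspace}
Let $\alpha$ be an expansive $\Z^n$-action, and let $\Lambda\subset\Z^n$ be a subgroup of rank $k\ge1$. If $C(\alpha)$ is disjoint from an open halfspace with boundary $\Lambda^\perp$, then either
\begin{enumerate}
\item $\Lambda$ acts with zero topological entropy, or
\item $S(L)/L^k$ tends to infinity.
\end{enumerate}
\end{theorem}

\noindent The cone $C(\alpha)$ is allowed to meet the boundary $\Lambda^\perp$, so the span of $\Lambda$ need not be expansive. For algebraic actions with $k=r+1$ the second alternative does not occur, and the first forces one of Payne's two degenerate cases. We recover his theorem, as stated above, in Remark~\ref{recover}.

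Theorem~\ref{main} also gives new information about adelic amoebas.

\begin{theorem}\label{adelic}
Let $X_1,\dots,X_N$ be subvarieties of $\G_m^n$, each defined over some number field, and let $H$ be an open halfspace with
\[
\dim H>\sum_i(\codim X_i-1).
\]
Then either some open half line in the closure of $H$ meets every $\adele(X_i)$, or there is an $i$ such that $\A_p(X_i)$ contains zero for all places $p$.
\end{theorem}

\noindent Half lines always start at zero, and $H$ need not be rational. For a single hypersurface this is \cite[Theorem~2.3.3]{EKL} over number fields. The theorem also applies to any two curves in $\G_m^3$, although their nonarchimedean amoebas are only one-dimensional.

To prove Theorem~\ref{main}, we consider the set of sites where two orbits differ. High complexity gives a scaling limit of such sets that misses a dense family of $(k-1)$-spheres, and all normal vectors of this limit lie in $C(\alpha)$. The key step is Proposition~\ref{spheres}, which says that the normal cone of any closed set missing these spheres is $k$-concave. The underlying picture, in which a thin set helps a region to grow past directions where it would otherwise stop, is familiar from bootstrap percolation \cite{BBMS}. Theorem~\ref{halfspace} is proved by comparing the entropies of two convex regions, in the spirit of Milnor's entropy geometry \cite{Mil}. We do not know whether every $k$-concave cone is the nonexpansive cone of an action of entropy dimension greater than $k-1$, or whether the second alternative in Theorem~\ref{halfspace} is needed.

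We close this section with two examples. The first shows that Theorem~\ref{main} gives bounds that expansive subspaces do not.

\begin{example}
Let $C\subset\R^3$ be the cone given in cylindrical coordinates by $z=r\cos3\theta$. It is the cone over a connected curve that is symmetric about zero, so it meets every plane through zero in a nonzero vector. Thus an action with $C(\alpha)=C$ has no expansive line. However, the two components of the complement of $C$ are not convex, and the complement of any proper closed subcone is connected and not convex. So $C$ contains no $2$-concave cone, and every action with $C(\alpha)\subset C$ has entropy dimension at most one.
\end{example}

\noindent The second shows that Corollary~\ref{bezout}(2) is sharp.

\begin{example}
Let $n=2k$, and consider the subshift of $(\Z/2\Z)^{\Z^n}$ defined by $k$ copies of Ledrappier's rule,
\[
\omega_m+\omega_{m+e_{2i-1}}+\omega_{m+e_{2i}}=0\qquad(m\in\Z^n,\ 1\le i\le k).
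\]
The values on the subgroup generated by $e_1,e_3,\dots,e_{2k-1}$ can be prescribed freely, so $\dim\alpha\ge k$. If $u$ is nonexpansive, then the maximum of $0$, $u_{2i-1}$, $u_{2i}$ is attained at least twice for each $i$. This cannot hold for both $u$ and $-u$.
\end{example}

\section{Preliminaries}\label{prelim}

Let $\rho$ be the metric on $\Omega$, and let $B(L)\subset\R^n$ be the closed ball of radius $L$ about zero. Expansiveness means that there is a constant $c>0$ such that the \emph{difference set}
\[
D(\omega,\omega')=\{m\in\Z^n:\rho(\alpha^m\omega,\alpha^m\omega')>c\}
\]
is nonempty for any two distinct points $\omega$ and $\omega'$. We say that two points are \emph{close on} $A\subset\R^n$ if their difference set misses $A$. A nonzero vector $u$ is nonexpansive if two distinct points are close on $\{\<u,\cdot\>\le0\}$, or equivalently on some translate of this set. The cone $C(\alpha)$ is closed and does not depend on $c$ or $\rho$ \cite[Section~2]{ELMW}.

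By compactness, for every $\eps>0$ there is an $R$ such that points that are close on $B(R)$ are at distance less than $\eps$. We fix such a radius $R_0>0$ for $\eps=c/3$, and set $R_1=R_0+\sqrt n$.

Let $S(L)$ be the logarithm of the largest number of points no two of which are close on $B(L)$. For large $L$, a change of $c$, of $\rho$, or of the basis of $\Z^n$ replaces $S(L)$ by a number between $S(L/b)$ and $S(bL)$, with $b$ constant. This does not affect any of our statements. If a subgroup of rank $k$ has positive topological entropy, then the preceding paragraph shows that $\liminf S(L)/L^k>0$.

\begin{lemma}\label{partition}
For any ball of radius $\ell$ in $\R^n$, there is a Borel partition of $\Omega$ into at most $\exp S(\ell+R_1)$ atoms such that any two points in the same atom are close on the ball.
\end{lemma}

\begin{proof}
After a lattice translation, the ball lies in $B(\ell+\sqrt n)$. Take a maximal set of points no two of which are close on $B(\ell+R_1)$, and assign each point of $\Omega$ to the first member to which it is close on $B(\ell+R_1)$. The two orbits then stay within $c/3$ of each other on $B(\ell+\sqrt n)$, and the triangle inequality gives the lemma.
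\end{proof}

Let $F\subset\R^n$ be nonempty and closed. A vector $u$ is a \emph{normal} of $F$ at $x_0\in F$ if it is the gradient at $x_0$ of a smooth function, defined near $x_0$, whose restriction to $F$ has a local minimum at $x_0$. Equivalently, there is a constant $M$ such that
\[
\<u,x-x_0\>+M|x-x_0|^2\ge0\quad\text{for all }x\in F.
\]
In this case $x_0$ is the unique point of $F$ nearest to $x_0-tu$, for all small $t>0$. The \emph{normal cone} $\Nor(F)$ is the closure of the set of all normals at all points of $F$.

We call $F$ a \emph{scaling limit} if there are difference sets $D_j$ and numbers $L_j\to\infty$ such that $\dist(\cdot,D_j/L_j)$ converges pointwise to $\dist(\cdot,F)$. If the sets $D_j/L_j$ all meet a fixed compact set, then a subsequence has a scaling limit that meets this compact set. A scaling limit misses every open set that is missed by all but finitely many $D_j/L_j$.

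\begin{lemma}\label{limit}
If $F$ is a scaling limit, then $\Nor(F)\subset C(\alpha)$.
\end{lemma}

\begin{proof}
Let $u$ be a unit normal at $x_0$, and choose $t>0$ so that $x_0$ is the unique point of $F$ nearest to $p=x_0-tu$. Let $m_j$ be a point of $D_j$ nearest to $L_jp$, so $m_j/L_j\to x_0$. Then $D_j-m_j$ is a difference set $D(\omega_j,\omega_j')$ that contains zero. It misses an open ball with center $-t_ju_j$ and radius $t_j$, where $t_j\to\infty$ and the unit vectors $u_j$ tend to $u$. Every lattice point $m$ with $\<u,m\><0$ lies in all but finitely many of these balls. Hence any limit point of $(\omega_j,\omega_j')$ is a pair of points at distance at least $c$ that are close on $\{\<u,\cdot\><0\}$. So $u\in C(\alpha)$, and the lemma follows because $C(\alpha)$ is a closed cone.
\end{proof}

\section{Concave cones}

A nonempty closed set fails to be $k$-concave exactly when some function has a local maximum on it, with Hessian positive definite on a subspace of dimension $n-k+1$. We begin with two general properties of concave sets.

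\begin{lemma}\label{maximum}
Let $C$ be $k$-concave, let $E$ be an affine subspace of codimension less than $k$, and let $U\subset\R^n$ be bounded and open. For every linear function $\ell$ and every $u_0\in C\cap E\cap U$, there is a point $u\in C\cap E\cap\partial U$ with $\ell(u)\ge\ell(u_0)$.
\end{lemma}

\begin{proof}
Suppose not. By compactness, if we choose $\gamma>0$ small and then $M$ large, the function
\[
q(u)=\ell(u)+\gamma|u|^2-M\dist(u,E)^2
\]
is less than $q(u_0)$ on $C\cap\partial U$. So $q$ has a local maximum on $C$. Its Hessian is positive definite on the directions of $E$, which is a contradiction.
\end{proof}

\noindent In particular, if $C$ is a cone and $E$ is a linear subspace, then every linear function is nonnegative at some unit vector of $C\cap E$.

\begin{lemma}\label{product}
If $C_i\subset\R^{n_i}$ is $k_i$-concave for $1\le i\le N$, then $\prod C_i$ is $(\sum k_i)$-concave.
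\end{lemma}

\begin{proof}
Suppose $q$ has a local maximum on $\prod C_i$, with Hessian $-A$ at that point. Call a symmetric matrix $M$ admissible for $C_i$ if there are a point $x_0\in C_i$ and a vector $p$ such that
\[
\<p,x-x_0\>+\tfrac12\<M(x-x_0),x-x_0\>\ge-o(|x-x_0|^2)\quad\text{as }x\to x_0\text{ in }C_i.
\]
We apply the theorem on sums \cite[Theorem~3.2]{CIL} to the zero functions on the locally compact sets $C_i$, with test function $-q$. It says that for each $\eps>0$ there are matrices $M_i$, each a limit of matrices admissible for $C_i$, such that
\[
\operatorname{diag}(M_1,\dots,M_N)\le A+\eps A^2.
\]
If $M$ is admissible for $C_i$ and $\gamma>0$, then a quadratic function with Hessian $-M-\gamma I$ has a local maximum on $C_i$. Letting $\gamma\to0$, we see that $M$ has at least $k_i$ nonnegative eigenvalues, and hence so does $M_i$. Thus $A+\eps A^2$ has at least $\sum k_i$ nonnegative eigenvalues. Now let $\eps\to0$.
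\end{proof}

By a \emph{rational $(k-1)$-sphere} we mean a set $\{x\in P:|x-p|^2=t\}$, where $P$ is a $k$-dimensional affine subspace defined over $\Q$, and $p\in\Q^n$, $t\in\Q$. We allow the degenerate case of a single point. There are countably many such sets, each of Hausdorff dimension at most $k-1$.

\begin{proposition}\label{spheres}
Let $F\subset\R^n$ be a nonempty closed set that misses every rational $(k-1)$-sphere. Then $\Nor(F)$ is $k$-concave.
\end{proposition}

\begin{proof}
Suppose that $q$ has a local maximum on $\Nor(F)$ at $u_0$, with Hessian positive definite on a linear subspace $E$ of dimension $n-k+1$. Perturbing $E$, we may assume that it is rational. Let $\pi$ be the orthogonal projection onto $E$.

We first show that the normals near $u_0$ in the directions of $E$ lie to one side. Choose $\eta>0$ so small that $q\le q(u_0)$ at all points of $\Nor(F)$ within $2\eta$ of $u_0$, and so small that, for some rational $a>0$,
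\[
q(u_0+v)\ge q(u_0)+\<\nabla q(u_0),v\>+4a\quad\text{for all }v\in E\text{ with }|v|=\eta.
\]
Choose a nonzero rational vector $b\in E$ within $a/\eta$ of $\pi\nabla q(u_0)$. By uniform continuity of $q$, there is a $\delta\in(0,\eta)$ with the following property:
\begin{equation}\label{oneside}
v\in E,\quad |v|=\eta,\quad \dist(u_0+v,\Nor(F))<\delta\quad\Longrightarrow\quad\<b,v\>\le-2a.
\end{equation}

Next, take a normal $u_1$ at a point $x_1\in F$ with $|u_1-u_0|<\delta$. For a large rational $M$, the point $x_1$ is the unique point of $F$ nearest to $p_1=x_1-u_1/(2M)$. For $p$ near $p_1$, put
\[
f(x)=M|x-p|^2,\qquad f_0=\min_Ff.
\]
As $p\to p_1$ and $\eps\to0$, the points $x\in F$ with $f(x)\le f_0+\eps$ tend uniformly to $x_1$, and so $\nabla f(x)$ tends to $u_1$. We may therefore fix a rational $p$ and an $\eps>0$ such that
\begin{equation}\label{nearmin}
x\in F,\quad f(x)\le f_0+\eps\quad\Longrightarrow\quad|\nabla f(x)-u_0|<\delta.
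\end{equation}

Now define a continuous function on $E$ by
\[
g(y)=\min_{x\in F}\big(f(x)+\eta\,|\pi x-y|\big).
\]
If $y_0$ is the projection of a point of $F$ where $f=f_0$, then
\[
f_0\le g(y)\le f_0+\eta\,|y-y_0|.
\]
Suppose that $\eta|y-y_0|\le\eps$ and that the minimum defining $g(y)$ is attained at a point $x$ with $\pi x\ne y$. The function being minimized is smooth near $x$, so $\nabla f(x)+v$ is a normal of $F$, where $v=\eta(\pi x-y)/|\pi x-y|$. Since $f(x)\le f_0+\eps$, the implications \eqref{nearmin} and \eqref{oneside} give $\<b,v\>\le-2a$. Using the same $x$ to bound $g$ at nearby points, we obtain
\begin{equation}\label{descent}
g(y-sb)\le g(y)-2as+O(s^2)\quad\text{as }s\to0^+.
\end{equation}

Choose $r>0$ with $\eta r|b|<\eps/2$. Choose a rational point $y_1\in E$ such that $\eta|y_1-y_0|$ is less than both $\eps/2$ and $ar/2$, and a rational number $\sigma$ with $f_0+ar/2<\sigma<f_0+ar$. The function
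\[
G(t)=g(y_1+tb)-\sigma-at
\]
satisfies $G(-r)>0>G(0)$. Let $t$ be its first zero in $[-r,0]$, and let $x\in F$ attain the minimum defining $g(y)$ for $y=y_1+tb$. If $\pi x\ne y$, then \eqref{descent} gives $G(t-s)\le-as+O(s^2)$, which is impossible because $G$ is positive on $[-r,t)$. Therefore $\pi x=y_1+tb$ and $f(x)=\sigma+at$. So $x$ lies in the rational $k$-plane $\pi^{-1}(y_1+\R b)$ and satisfies
\[
M|x-p|^2=\sigma+a\,\frac{\<x-y_1,b\>}{|b|^2}.
\]
These conditions define a rational $(k-1)$-sphere, contrary to the hypothesis on $F$.
\end{proof}

\section{Entropy of convex regions}

For a compact convex set $K\subset\R^n$, let $h_K(u)=\max_{x\in K}\<u,x\>$ be its support function. The following lemma is a version of the coding arguments of \cite{Mil,BL}.

\begin{lemma}\label{coding}
Let $K$ and $K'$ be compact convex neighborhoods of zero such that $h_{K'}(u)<h_K(u)$ for every nonexpansive $u$. Then there is a $\gamma>0$ such that, for all large $L$, points that are close on $LK$ are close on the $\gamma L$-neighborhood of $LK'$.
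\end{lemma}

\begin{proof}
For small $\gamma>0$, the strict inequality still holds with $K$ replaced by $K_0=(1-\gamma)K$ and $K'$ replaced by $K_1=K'+B(\gamma)$. If the conclusion fails for this $\gamma$, then some scaling limit $F$ misses the interior of $K$ and meets $K_1$. Let $d(t)$ be the distance from $F$ to $K_t=(1-t)K_0+tK_1$. It is continuous, with $d(0)>0$ and $d(1)=0$. Let $t\in(0,1)$ be the first time at which $d(t)=d(0)/2$.

Choose $x\in F$ and $p\in K_t$ realizing this distance. Then $u=x-p$ is a nonzero normal of $F$, so it is nonexpansive by Lemma~\ref{limit}. Moreover, $p$ maximizes $\<u,\cdot\>$ on $K_t$. Writing $p=(1-t)p_0+tp_1$ with $p_i\in K_i$, we get
\[
\<u,p_0-p_1\>=h_{K_0}(u)-h_{K_1}(u)>0.
\]
Thus, for small $s>0$, the point $p+s(p_0-p_1)$ of $K_{t-s}$ is nearer to $x$ than $p$ is. This contradicts the choice of $t$.
\end{proof}

To pass from closeness to entropy, we need partitions whose boundaries are rarely approached. As in \cite{Fat}, we first change the metric. Let $U_0=\Omega\times\Omega$, and for $j\ge1$ let $U_j$ be the set of pairs that are close on $B(jR_0)$. These symmetric sets form a base of neighborhoods of the diagonal, and $U_{j+1}\circ U_{j+1}\circ U_{j+1}\subset U_j$. By the metrization lemma \cite[Chapter~6, Lemma~12]{Kel}, there is a metric $\rho'$ inducing the topology of $\Omega$ with $\rho'<2^{-j}$ on $U_j$.

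Choose $t_0>0$ so that closed $\rho'$-balls of radius $2t_0$ have $\rho$-diameter at most $c$. Cover $\Omega$ by $\rho'$-balls of radius $t_0$, with centers $\omega_1,\dots,\omega_J$. For $t\in[t_0,2t_0]$, let $\PP_t$ be the partition generated by the closed $\rho'$-balls of radius $t$ with these centers. It has at most $2^J$ atoms, each of $\rho$-diameter at most $c$. For bounded $A\subset\R^n$, write $\PP_t^A=\bigvee_{m\in A\cap\Z^n}\alpha^{-m}\PP_t$. Given any Borel probability measure $\mu$ on $\Omega$, not necessarily invariant, we average the Shannon entropy over $t$ and set
\[
\Phi(A)=\frac1{t_0}\int_{t_0}^{2t_0}H_\mu(\PP_t^A)\,dt.
\]

\begin{proposition}\label{entropy}
The following estimates hold as $L\to\infty$.
\begin{enumerate}
\item For each bounded set $A$ there is a $b>0$ with $\Phi(LA)\le S(bL)+o(1)$.
\item For $K$ and $K'$ as in Lemma~\ref{coding}, we have $\Phi(LK')\le\Phi(LK)+o(1)$.
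\end{enumerate}
\end{proposition}

\begin{proof}
Fix a bounded set $A$ and $\gamma>0$. Let $\xi$ be a finite Borel partition, possibly depending on $t$ and $L$, such that points in the same atom are close on the $\gamma L$-neighborhood of $LA$. We claim that the average over $t$ of $H_\mu(\PP_t^{LA}\mid\xi)$ tends to zero.

For $m\in LA\cap\Z^n$, the image under $\alpha^m$ of any atom of $\xi$ has $\rho'$-diameter at most $\eps=2^{1-\gamma L/R_0}$. If this image meets two atoms of $\PP_t$, then the atom of $\xi$ is contained in
\[
W_{m,t}=\{\omega:|\rho'(\alpha^m\omega,\omega_i)-t|\le\eps\text{ for some }i\}.
\]
Hence $H_\mu(\alpha^{-m}\PP_t\mid\xi)\le\mu(W_{m,t})\log2^J$. By Fubini's theorem, the average of $\mu(W_{m,t})$ over $t$ is at most $2J\eps/t_0$. Summing over the $O(L^n)$ points $m$ proves the claim.

For (1), choose $b$ so that $B(bL-R_1)$ contains the $L$-neighborhood of $LA$ for large $L$, and take for $\xi$ the partition that Lemma~\ref{partition} gives for this ball. For (2), take $A=K'$ and $\xi=\PP_t^{LK}$, and use Lemma~\ref{coding}.
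\end{proof}

\section{Algebraic actions}

Let $X\subset\G_m^n$ be a subvariety of dimension $r$ over a number field. All varieties are taken to be geometrically irreducible. For a place $p$, the amoeba $\A_p(X)$ is the closure of the set of vectors $(-\log|x_1|_p,\dots,-\log|x_n|_p)$, where $x$ runs over the points of $X$ in an algebraic closure of the completion at $p$.

Let $R_X$ be the ring of functions on $X$ generated over $\Z$ by the coordinates and their inverses. Multiplication by monomials induces an action $\alpha_X$ of $\Z^n$ on the Pontryagin dual of $R_X$. This action is expansive if and only if no archimedean amoeba of $X$ contains zero, and in that case
\begin{equation}\label{cone}
C(\alpha_X)=-\R_{\ge0}\cdot\adele(X).
\end{equation}
For varieties over $\Q$, see \cite[Theorem~3.1 and Section~4]{ELMW} and \cite[Section~4]{EKL}. The general case follows by taking the union of the conjugates of $X$, which changes neither the ring nor the cone over the adelic amoeba.

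\begin{proposition}\label{algebraic}
Suppose that $\alpha_X$ is expansive.
\begin{enumerate}
\item We have $S(L)=O(L^{r+1})$.
\item Let $\Lambda\subset\Z^n$ have rank $r+1$, and let $X'$ be the closure of the image of $X$ in $\operatorname{Hom}(\Lambda,\G_m)$. If $X'$ is a hypersurface and is not a torsion translate of a subtorus, then $\Lambda$ acts with positive entropy.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a basis, containing $1$, of the fraction field of $R_X$ over a purely transcendental subfield $\Q(t_1,\dots,t_r)$. Let $g\in\Z[t_1,\dots,t_r]$ be a common denominator for the matrices of multiplication by the $x_i^{\pm1}$. If $\sum|m_i|\le L$, with $L$ an integer, then the coordinates of $g^Lx^m$ are integer polynomials of degree $O(L)$ with coefficients of size $e^{O(L)}$. So these monomials $x^m$ lie in a free abelian group $\Gamma$ of rank $O(L^r)$, and they have coordinates of size $e^{O(L)}$ in a basis of $\Gamma$. Every character of $R_X\cap\Gamma$ extends to $\Gamma$. Specifying the extension on the basis to precision $e^{-O(L)}$ determines its values on the monomials to any fixed precision. There are $e^{O(L^{r+1})}$ such specifications, which proves (1).

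For (2), the kernel of $\Z[\Lambda]\to R_X$ is a prime of height one, so it is generated by an irreducible Laurent polynomial $f$. The action of $\Lambda$ has the dual of $\Z[\Lambda]/(f)$ as a factor, and the entropy of this factor is the logarithmic Mahler measure of $f$ \cite{LSW}. If this vanishes, then $f$ is a unit times a cyclotomic polynomial in a monomial \cite{Boy}. Then $X'$, which is a component of the zero set of $f$, is a torsion translate of a subtorus.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $s$ with $k-1<s<\dim\alpha$. Since $S(L)/L^s$ is unbounded, there are arbitrarily large integers $L$ at which this ratio is positive and at least as large as at every smaller positive integer. For these $L$ and every real $\ell\in[1,L]$,
\begin{equation}\label{scale}
S(\ell)\le S(\lceil\ell\rceil)\le(2\ell/L)^sS(L).
\end{equation}
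The union of the rational $(k-1)$-spheres has $s$-dimensional Hausdorff measure zero. So it is covered by open balls $B_1,B_2,\dots$ whose radii $r_i$ satisfy $\sum_i(4r_i)^s<1$.

Given $j$, choose $L=L_j\ge j$ satisfying \eqref{scale}, so large that $r_iL\ge R_1$ for all $i\le j$. Apply Lemma~\ref{partition} to each of the balls $LB_1,\dots,LB_j$, and take the common refinement of the resulting partitions. The logarithm of the number of its atoms is at most
\[
\sum_{i\le j}S(2r_iL)\le\sum_i(4r_i)^sS(L)<S(L).
\]
Hence some atom contains two points that are not close on $B(L)$. If $D_j$ is their difference set, then $D_j/L_j$ meets $B(1)$ and misses $B_1,\dots,B_j$.

A subsequence has a scaling limit $F$. It misses every $B_i$, and hence every rational $(k-1)$-sphere. The cone $\Nor(F)$ is $k$-concave by Proposition~\ref{spheres}, and it lies in $C(\alpha)$ by Lemma~\ref{limit}.
\end{proof}

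\begin{proof}[Proof of Corollary~\ref{bezout}]
For (1), put $k_i=\lceil\dim\alpha_i\rceil$, which is positive by hypothesis. Let $C_i\subset C(\alpha_i)$ be a $k_i$-concave cone. The diagonal in $(\R^n)^N$ has codimension $(N-1)n<\sum k_i$, so it contains a nonzero point of $\prod C_i$, by Lemmas~\ref{product} and~\ref{maximum}. Part (2) follows by applying (1) to $\alpha$ and the action $m\mapsto\alpha^{-m}$, whose cone is $-C(\alpha)$.

For (3), suppose that $C(\alpha)$ contains a $2$-concave cone $C$. Then $C\ne\{0\}$, so it meets an affine hyperplane $E$ that does not contain zero. The set $C\cap E$ is locally compact and totally disconnected, so it has a nonempty compact relatively open subset. A small neighborhood $U$ of this subset has $C\cap E\cap\partial U=\varnothing$, contradicting Lemma~\ref{maximum}.

For (4), let $C\subset C(\alpha)$ be an $(n-1)$-concave cone. It suffices to show that the components of its complement are convex, since an open convex set that omits zero is separated from zero by a hyperplane. If a component is not convex, then shortening a polygonal path in it gives a triangle whose base meets $C$ and whose other two sides do not. Extending these two sides slightly past the base, we may assume that $C$ contains a point $u_0$ in the relative interior of the triangle. Let $E$ be the plane of the triangle, and let $U$ be a bounded open set that meets $E$ in this relative interior, with $\partial U\cap E$ the boundary of the triangle. A linear function that is constant on the base and larger at $u_0$ now contradicts Lemma~\ref{maximum}.
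\end{proof}

\begin{proof}[Proof of Theorem~\ref{halfspace}]
Replacing $\Lambda$ by its saturation does not change whether its entropy is positive. After a change of basis we may therefore assume that $\Lambda=\Z^k\times0$. Write vectors as $u=(v,w)\in\R^k\times\R^{n-k}$. Choose orthonormal coordinates on $\R^k$, not necessarily rational, in which the halfspace is
\[
H=\{(te_1,w):t>0,\ w\in\R^{n-k}\}.
\]
Suppose that both alternatives fail. By the variational principle \cite{Mis}, there is a $\Lambda$-invariant probability measure $\mu$ with $h_\mu(\Lambda)>0$. Fix $0<h<h_\mu(\Lambda)$, and define $\Phi$ using $\mu$. Let $Q=[-\frac12,\frac12]^k$ in the chosen coordinates, let $B$ be the closed unit ball in $\R^{n-k}$, and put $K=Q\times B$. By Proposition~\ref{entropy}(1),
\[
\lambda=\liminf_{L\to\infty}\Phi(LK)/L^k
\]
is finite. For $\tau>0$, let $Q'$ be the convex hull of $Q$ and $(\frac12+\tau)e_1$, and put $K'=Q'\times B$. Thus $Q'\smallsetminus Q$ is a pyramid of volume $\tau/k$. We estimate $\Phi(LK')$ from both sides.

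For the lower bound, order $\Z^k$ by the value of $\<e_1,\cdot\>$, breaking ties lexicographically. This is a translation invariant total order. For any finite partition $\xi$, the entropy of a translate of $\xi$ conditioned on finitely many earlier translates is at least $h_\mu(\Lambda,\xi)$, as one sees by applying the chain rule to a large cube in this order. Every lattice point of $L(Q'\smallsetminus Q)$ comes after every lattice point of $LQ$. Adding these points one at a time gives
\[
H_\mu(\PP_t^{LK'})\ge H_\mu(\PP_t^{LK})+\#\big(\Z^k\cap L(Q'\smallsetminus Q)\big)\cdot h_\mu(\Lambda,\PP_t^{0\times LB}).
\]
The $\Z^n$-translates of $\PP_t$ separate points, so $h_\mu(\Lambda,\PP_t^{0\times LB})$ increases to $h_\mu(\Lambda)$ as $L\to\infty$. Averaging over $t$ and using monotone convergence, we obtain
\begin{equation}\label{gain}
\Phi(LK')\ge\Phi(LK)+(h\tau/k-o(1))L^k.
\end{equation}

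For the upper bound, observe that $h_{Q'}(v)=h_Q(v)$ unless
\begin{equation}\label{narrow}
|v_2|+\dots+|v_k|<2\tau v_1,
\end{equation}
and that $h_{Q'}(v)\le h_Q(v)+\tau v_1$ when \eqref{narrow} holds. Fix $M>0$. For all sufficiently small $\tau$, every $(v,w)\in C(\alpha)$ that satisfies \eqref{narrow} has $|w|>Mv_1$. Indeed, otherwise we could normalize counterexamples by $v_1=1$ and let $\tau\to0$, obtaining a point of $C(\alpha)\cap H$. Since $h_K(v,w)=h_Q(v)+|w|$, it follows that
\[
h_{K'}(u)<(1+\tau/M)\,h_K(u)
\]
for every nonexpansive $u$. By Proposition~\ref{entropy}(2),
\[
\Phi(LK')\le\Phi\big((1+\tau/M)LK\big)+o(1).
\]

Combine this with \eqref{gain}, divide by $L^k$, and take lower limits. The result is
\[
\lambda+h\tau/k\le(1+\tau/M)^k\lambda.
\]
Subtracting $\lambda$, dividing by $\tau$, and letting $\tau\to0$ gives $h\le k^2\lambda/M$. Since $M$ is arbitrary and $h>0$, this is a contradiction.
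\end{proof}

\begin{remark}\label{recover}
Let $X$ and $\Lambda$ be as in Payne's Theorem, and let $H$ be the halfspace missed by $\adele(X)$. The action $\alpha_X$ need not be expansive, but the action attached to $Y=X\times\{2\}\subset\G_m^{n+1}$ always is. By \eqref{cone}, the cone $C(\alpha_Y)$ misses the open halfspace $-(H\times\R)$, whose boundary is $(\Lambda\times0)^\perp$. Theorem~\ref{halfspace} and Proposition~\ref{algebraic}(1) show that $\Lambda\times0$ acts with zero entropy. Proposition~\ref{algebraic}(2) then gives Payne's conclusion.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{adelic}]
Suppose that for each $i$ there is a place $p_i$ with $0\notin\A_{p_i}(X_i)$. By strong approximation \cite[Chapter~II]{CF}, the field of definition of $X_i$ contains a nonzero element $a_i$ such that $|a_i|_p\le1$ for all $p\ne p_i$, with strict inequality at one such finite place and at all such archimedean places. The product formula gives $|a_i|_{p_i}>1$. Put $Y_i=X_i\times\{a_i\}\subset\G_m^{n+1}$ and $r_i=\dim X_i$.

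No archimedean absolute value of $a_i$ is one, so $\alpha_{Y_i}$ is expansive. Projecting $Y_i$ to $r_i$ algebraically independent coordinates and the last coordinate gives a dense subset of $\G_m^{r_i}\times\{a_i\}$, and $a_i$ is not a root of unity. So $\dim\alpha_{Y_i}\ge r_i+1$, by Proposition~\ref{algebraic}(2). By Theorem~\ref{main} and \eqref{cone}, the cone over $\adele(Y_i)$ contains an $(r_i+1)$-concave cone $C_i\subset\R^n\times\R$. Since
\[
\A_p(Y_i)=\A_p(X_i)\times\{-\log|a_i|_p\},
\]
every point of $C_i$ of the form $(0,s)$ has $s\ge0$. If $(u,s)\in C_i$ and $u\ne0$, then $\R_{>0}\cdot u$ meets $\adele(X_i)$.

Write the closure of $H$ as $\{u\in E:\ell(u)\ge0\}$, where $E$ is the span of $H$ and $\ell$ is linear. Consider the closed cone
\[
C=\{(u,s_1,\dots,s_N)\in E\times\R^N:(u,s_i)\in C_i\text{ for all }i\}.
\]
It is identified with the intersection of $\prod C_i$ and a linear subspace of codimension $Nn-\dim H$, which is less than $\sum(r_i+1)$ by hypothesis. By Lemmas~\ref{product} and~\ref{maximum}, no linear function is negative on all of $C\smallsetminus\{0\}$.

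If no open half line in the closure of $H$ meets every $\adele(X_i)$, then $\ell(u)<0$ at every point of $C$ with $u\ne0$. The nonzero points of $C$ with $u=0$ have $\sum s_i>0$. Thus $\ell(u)\le0$ on $C$, and $\ell(u)$ is bounded away from zero on the compact set of unit vectors in $C$ with $\sum s_i\le0$. For small $\gamma>0$, the function $\ell(u)-\gamma\sum s_i$ is then negative on $C\smallsetminus\{0\}$, a contradiction.
\end{proof}

\end{document}
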